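\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\theoremstyle{definition}
\newtheorem{DEF}[THM]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Non-rectifiable quasicrystals in Heisenberg groups]
{Non-rectifiable quasicrystals \\ in Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the Heisenberg group of dimension $2n+1$ with $n$ even, and $Y$ the
cut-and-project set in $G$ defined by a vector $\alpha$ and an interval of length $\beta$.
We prove that if $Y$ is bi-Lipschitz equivalent to a lattice, then
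$\|q\alpha\|\geq\exp(-C\log^3(q/\|q\beta\|))$ whenever $q\beta\notin\Z$.
This gives a negative answer to the analogue in $G$ of a question of Burago and Kleiner,
and shows that their rectifiability criterion fails in $G$.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Let $G$ be a simply connected nilpotent Lie group with a left-invariant length metric.
A subset $Y\subset G$ is called a \emph{net} if the distances between its points are bounded
away from zero and every point of $G$ lies within bounded distance of $Y$.
Two nets are \emph{equivalent} if there is a bi-Lipschitz bijection between them, and a net is
\emph{rectifiable} if it is equivalent to a lattice of $G$.
Burago-Kleiner \cite{BK98} and McMullen \cite{McM98} found non-rectifiable nets in $\R^d$
for $d\geq2$, by relating the problem to the Jacobians of bi-Lipschitz maps.
In the other direction one has the Burago-Kleiner criterion, proved in \cite{BK02} for $d=2$
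and by Aliste-Prieto, Coronel and Gambaudo \cite{ACG13} for all $d$. It says that a net
$Y\subset\R^d$ is rectifiable if
\begin{equation}\label{1.BK}
\sum_{j\geq1}\Delta_Y(2^j)<\infty,
\end{equation}
where $\Delta_Y(N)$ is the largest difference between the density of $Y$ in an integer cube of
side $N$ and its density in the whole space.

The basic examples of aperiodic nets are the cut-and-project sets, or quasicrystals. The simplest are
\begin{equation}\label{1.Eucl}
\{x\in\Z^d:\ \alpha\cdot x\in I \bmod 1\},
\end{equation}
where $\alpha\in\R^d\setminus\Q^d$ and $I$ is an arc of $\R/\Z$.
Burago and Kleiner \cite{BK02} rectified the planar cut-and-project sets with an interval window
under a Diophantine condition, and asked whether the condition is needed. Their result was
extended to all dimensions by Haynes, Kelly and Weiss \cite{HKW14}. The question also appears in
the problem list \cite{Adi16}.

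Quasicrystals exist in non-abelian groups too; see Bj\"orklund-Hartnick \cite{BH18}.
The work closest to ours is that of Dymarz, Kelly, Li and Lukyanenko \cite{DKLL18}. They carried the
counterexample of \cite{BK98} over to nilpotent groups, and introduced the nilpotent version of
\eqref{1.Eucl}. They proved that, for almost every choice of the parameters, this set is a bounded
displacement of a net of constant covolume. This leaves the nilpotent form of the
question of Burago and Kleiner: are these quasicrystals rectifiable for \emph{every} $\alpha$?
Heisenberg groups are the natural place to test it, since their bi-Lipschitz maps,
like those of $\R^d$, form an infinite-dimensional family \cite{KR95}.

\medskip

From now on $G=\R^{2n}\times\R$ is the Heisenberg group, with the product
\[
(x,z)(x',z')=(x+x',\,z+z'+\omega(x,x')),
\]
where $\omega(x,x')=\sum_{i=1}^n(x_ix'_{n+i}-x_{n+i}x'_i)$, and $\Gamma=\Z^{2n}\times\Z$ is the
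integer lattice. The quasicrystal attached to $\alpha\in\R^{2n}\setminus\Q^{2n}$ and to an arc
$I\subset\R/\Z$ is the net
\begin{equation}\label{1.Y}
Y(\alpha,I)=\{(x,z)\in\Gamma:\ \alpha\cdot x\in I\bmod 1\}.
\end{equation}
Our main result says that rectifiability forces an arithmetic condition on $\alpha$.

\begin{THM}\label{T1}
Let $n\geq2$ be even. Let $\alpha\in\R^{2n}\setminus\Q^{2n}$, and let $I$ be an arc of length
$\beta\in(0,1)$. If $Y(\alpha,I)$ is rectifiable, then there is a constant $C>0$ such that
\begin{equation}\label{1.Main}
\|q\alpha\|\geq\exp\bigg(-C\log^3\frac{q}{\|q\beta\|}\bigg)
\end{equation}
for all positive integers $q$ with $q\beta\notin\Z$.
\end{THM}

Thus the question has a negative answer in $G$, for every arc $I$. In fact the lattice may be
replaced by any net of uniform density in the sense of Definition \ref{D.dens}. This class
contains all lattices and all the nets \eqref{1.Y}.

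\begin{THM}\label{T2}
Let $n$ and $I$ be as in Theorem \ref{T1}, and let $Y'\subset G$ be a net of uniform density.
Then the set of $\alpha$ for which $Y(\alpha,I)$ is equivalent to $Y'$ is meagre.
In particular, the nets $Y(\alpha,I)$ with $1,\alpha_1,\ldots,\alpha_{2n}$ linearly independent
over $\Q$ fall into uncountably many equivalence classes.
\end{THM}

The counterparts of integer cubes in $G$ are the boxes $\gamma\Pi_N$, where $\gamma\in\Gamma$ and
$\Pi_N=[0,N)^{2n}\times[0,N^2)$. For $Y=Y(\alpha,I)$ we therefore put
\[
\Delta_Y(N)=\sup_{\gamma\in\Gamma}\big|N^{-2n-2}\,\#(Y\cap\gamma\Pi_N)-\beta\big|.
\]

\begin{THM}\label{T3}
Let $n\geq2$ be even, and put
\[
m_k=2^{4^k},\qquad \alpha=\Big(\sum_{k\geq0}3^{-m_k},0,\ldots,0\Big),\qquad I=[0,1/2).
\]
Then $Y(\alpha,I)$ satisfies \eqref{1.BK} but is not rectifiable.
\end{THM}

Hence the Burago-Kleiner criterion is false in $G$. For the same $\alpha$ and $I$, the Euclidean
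set \eqref{1.Eucl} is a product of nets in $\R$ and is trivially rectifiable. The obstruction
therefore comes from the non-commutativity of $G$.

It is easiest to see for smooth maps. If $\|q\alpha\|$ is very small then, on a long
range of scales, $Y(\alpha,I)$ looks like a stack of parallel layers of two different densities.
A smooth bi-Lipschitz map multiplies the contact form $\theta$ by a function $h$, and has Jacobian
$h^{n+1}$. Moreover $h^n\,\dd u\wedge\theta\wedge(\dd\theta)^{n-1}$ is closed for each horizontal
coordinate $u$ of the map. This conservation law, averaged along the layers, does not allow $h$ to
change from one layer to the next.

Most of the work lies in making this quantitative for a bijection of nets.
In Section 2 we smooth the bijection by the heat flow along the center of $G$. In Section 3 we
prove the two identities above with quadratic error terms. Section 4 bounds these errors by
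a vertical energy, whose total over all scales is finite. In Section 5 we show that the layers cost
a definite amount of energy on each of many ranges of scales, while the energy decays
geometrically from one range to the next. The three theorems are deduced in Section 6.

Several known ideas enter the proof. The smoothing is a center of mass mollification, as used by
Kleiner, M\"uller and Xie \cite{KMX20} to pull back forms, but taken along the center only.
The finiteness of the energy is an averaged form of the vertical versus horizontal inequalities of
Austin-Naor-Tessera \cite{ANT13} and Lafforgue-Naor \cite{LN14}. The decay is obtained by
Widman's hole-filling device \cite{Wid71}.

We point out two limits of the method. First, it does not treat odd $n$, and in particular not the
$3$-dimensional group. The parity is used only in \eqref{5.root}: for odd $n$ the Jacobian
does not determine the sign of $h$. Second, we do not know whether the exponent $3$ in
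\eqref{1.Main} can be lowered to $1$. We make no claim about the Euclidean question.

\medskip

\noindent\textbf{Notations.}
The Euclidean distance from a number or a vector $x$ to the nearest integer point is $\|x\|$;
norms of functions always carry a subscript. The symbols $O$, $\ll$ and $\asymp$ have their usual
meaning. For $b\in\R^{2n}$ let $X_b=\partial_b+\omega(x,b)\partial_z$, let $X_1,\ldots,X_{2n}$ be
these fields for the standard basis, and let $Z=\partial_z$. They are left-invariant, $Z$ commutes
with each $X_b$, and $[X_i,X_{n+i}]=2Z$. The dual coframe is $\dd x_1,\ldots,\dd x_{2n}$ together with
\[
\theta=\dd z-\omega(x,\dd x).
\]
We write $\nabla f=(X_1f,\ldots,X_{2n}f)$ and $\{f,g\}=\omega(\nabla f,\nabla g)$.
We use the Carnot-Carath\'eodory metric $d$ in which the $X_i$ are orthonormal; on a net it is
comparable with every left-invariant Riemannian metric. It satisfies
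$d(0,(x,z))\asymp|x|+|z|^{1/2}$, and is multiplied by $r$ under the dilation $D_r(x,z)=(rx,r^2z)$.
A ball $B(p,r)$ has Lebesgue measure $|B(0,1)|\,r^{2n+2}$.
Finally, $\cB$ is the algebra of smooth real functions on $G$ that are bounded together with all
their iterated derivatives along $X_1,\ldots,X_{2n},Z$.

\section{Smooth approximations of a bijection of nets}

In Sections 2--5 we fix two nets $Y,Y'\subset G$ and a bi-Lipschitz bijection
$\Phi\colon Y\to Y'$. Implied constants may depend on these data. We shall often use that left
translations are affine maps of $\R^{2n+1}$, so that they commute with taking averages of
coordinates.

\begin{LEM}\label{L.F}
There is a smooth proper map $F=(U,w)\colon G\to\R^{2n}\times\R$ of degree $\pm1$ such that
$d(F(y),\Phi(y))\ll1$ for $y\in Y$,
\begin{equation}\label{2.QI}
1+d(F(p),F(p'))\asymp1+d(p,p')\qquad(p,p'\in G),
\end{equation}
and the coefficients of $\dd U$ and $F^*\theta$ in the coframe $\dd x_i,\theta$ belong to $\cB$.
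\end{LEM}

\begin{proof}
Take a smooth compactly supported $\phi\geq0$ that equals $1$ on a sufficiently large ball, and
define $F$ as the convex combination
\[
F(p)=\sum_{y\in Y}\phi(y^{-1}p)\,\Phi(y)\Big/\sum_{y\in Y}\phi(y^{-1}p).
\]
Near a given $y\in Y$ there are $O(1)$ terms. After left translations sending $y$ and $\Phi(y)$
to the origin, all the points involved are bounded. This gives every assertion except the one on
the degree. Let $F'$ be built in the same way from $\Phi^{-1}$. Then $F'\circ F$ is at bounded
distance from the identity, so the straight line homotopy between them is proper. Hence
$\deg F'\cdot\deg F=1$.
\end{proof}

We next find large balls on which $U$ is almost linear. We use Pansu's theorem \cite{Pan89}:
if $f\colon G\to G$ is Lipschitz then, for almost every $p_0$, the maps
$p\mapsto D_{1/\varepsilon}(f(p_0)^{-1}f(p_0D_\varepsilon p))$ converge locally uniformly, as
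$\varepsilon\to0$, to a homomorphism of the form $(x,z)\mapsto(Ax,cz)$.

\begin{LEM}\label{L.balls}
There are balls $B_j=B(p_j,r_j)$ with $r_j\to\infty$, and an invertible matrix $A$, such that
$|B_j|^{-1}\int_{B_j}X_bU\to Ab$ for every $b\in\R^{2n}$.
\end{LEM}

\begin{proof}
By \eqref{2.QI} and the Arzel\`a-Ascoli argument, the maps
$p\mapsto D_{1/r}(F(0)^{-1}F(D_rp))$ converge locally uniformly, along some sequence $r\to\infty$,
to a bi-Lipschitz map $f$. Apply Pansu's theorem to $f$. The limiting homomorphism is bi-Lipschitz,
so $A$ is invertible. A diagonal argument now gives $p_j$ and $r_j\to\infty$ with
\[
U(p_j\cdot(x,z))=U(p_j)+Ax+o(r_j)\quad\text{uniformly for }(x,z)\in B(0,2r_j).
\]
Let $|b|=1$ and $0<\varepsilon<1$. Right translation by $(ub,0)$ with $0\leq u\leq\varepsilon r_j$
changes $B_j$ by a set of measure $O(\varepsilon|B_j|)$. Since $X_bU$ is bounded,
\[
\frac1{|B_j|}\int_{B_j}X_bU
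=\frac1{|B_j|}\int_{B_j}\frac{U(p\cdot(\varepsilon r_jb,0))-U(p)}{\varepsilon r_j}\,\dd p+O(\varepsilon).
\]
Let $j\to\infty$, and then $\varepsilon\to0$.
\end{proof}

Fix a free ultrafilter on the positive integers. For a bounded Borel function $f$ on $G$, define
\[
\av{f}=\lim_j\frac1{|B_j|}\int_{B_j}f,\qquad \|f\|_\ell=\av{|f|^\ell}^{1/\ell}\quad(1\leq\ell<\infty),
\]
the limit being taken along the ultrafilter, and let $\|f\|_\infty=\sup|f|$. The inequalities of
H\"older and Minkowski hold for these seminorms. As $r_j\to\infty$, the mean $\av{f}$ does not change
if $f$ is replaced by a right translate or, by Fubini's theorem, by an average of right translates.
In particular
\begin{equation}\label{2.mean}
\av{X_if}=\av{Zf}=0\quad(f\in\cB),\qquad \av{\varphi(\xi\cdot x)}=\int_0^1\varphi
\end{equation}
for every $\xi\neq0$ and every bounded Borel function $\varphi$ of period $1$.

Let $P_s=e^{sZ^2}$ be the heat semigroup in the variable $z$, that is
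\[
P_sf(x,z)=\frac1{\sqrt{4\pi s}}\int_\R f(x,z+z')\,e^{-z'^2/4s}\,\dd z'.
\]
It commutes with $X_i$ and $Z$. For the same reason as above, and by Jensen's inequality,
\begin{equation}\label{2.P}
\av{f\,P_sg}=\av{g\,P_sf},\qquad\|P_sf\|_\ell\leq\|f\|_\ell,\qquad
\|ZP_sf\|_\ell\ll s^{-1/2}\|f\|_\ell.
\end{equation}
For $s\geq1$ put $F_s=(U_s,w_s)=(P_sU,P_sw)$, and write
\begin{equation}\label{2.sigma}
\sigma_s=F_s^*\theta=\dd w_s-\omega(U_s,\dd U_s)=h_s\theta+\eta_s,
\end{equation}
where $\eta_s$ is a combination of the $\dd x_i$. Thus $\eta_s$ measures the failure of $F_s$ to be a
contact map. We identify it with its vector of coefficients.

\begin{LEM}\label{L.point}
Let $s\geq1$ and $t=s^{1/4}$. Then, uniformly on $G$,
\begin{gather*}
d(F_s,F)+|\eta_s|\ll t,\qquad |\nabla U_s|+|h_s|\ll1,\\
|\nabla h_s|\ll|ZU_s|+|Z\eta_s|\ll t^{-1},\qquad |Z\nabla U_s|\ll t^{-2},\qquad|Z^2U_s|\ll t^{-3}.
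\end{gather*}
In particular $F_s$ is proper and $\deg F_s=\deg F$.
\end{LEM}

\begin{proof}
None of these quantities changes when $F$ is followed by a left translation. To estimate them at
$p$ we may therefore assume $F(p)=0$. By Lemma \ref{L.F}, at the point $p\cdot(0,z)$ we have
\[
|\nabla U|\ll1,\qquad|U|+|\nabla w|\ll(1+|z|)^{1/2},\qquad|w|\ll1+|z|.
\]
Hence at $p$, for $k=0,1,2$,
\[
|Z^k\nabla U_s|\ll t^{-2k},\qquad|Z^kU_s|+|Z^k\nabla w_s|\ll t^{1-2k},\qquad|Z^kw_s|\ll t^{2-2k}.
\]
With \eqref{2.sigma}, this gives all the bounds but the one for $\nabla h_s$. That one follows from
\[
X_ih_s-Z(\eta_s(X_i))=\dd\sigma_s(X_i,Z)=-2\omega(X_iU_s,ZU_s).\qedhere
\]
\end{proof}

Since $U_s$ and $w_s$ solve the heat equation, \eqref{2.sigma} gives
\begin{equation}\label{2.evol}
\begin{cases}
(\partial_s-Z^2)\,h_s=2\omega(ZU_s,Z^2U_s),\\
(\partial_s-Z^2)\,\eta_s(X_i)=2\omega(ZU_s,ZX_iU_s).
\end{cases}
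\end{equation}
These equations hold for all $s\geq0$, with initial values in $\cB$. By Duhamel's formula, $h_s$ and
the coefficients of $\eta_s$ belong to $\cB$, and depend smoothly on $s$ in the uniform norm. We may
therefore exchange $\av{\cdot}$ with derivatives and finite integrals in $s$.

\section{The Jacobian and a conservation law}

Let $J_s$ be the Jacobian determinant of $F_s$. Since $\theta\wedge(\dd\theta)^n$ is a nonzero constant
multiple of the Lebesgue volume form, we have
$\sigma_s\wedge(\dd\sigma_s)^n=J_s\,\theta\wedge(\dd\theta)^n$. Our error terms involve
\begin{equation}\label{3.Q}
Q_s=|\eta_s|\,\big(|ZU_s|+|Z\eta_s|\big).
\end{equation}
By Lemma \ref{L.point} we have $Q_s\ll1$ and $|J_s|\ll1+Q_s\ll1$. From now on $u$ denotes any of the $2n$
components of $U$, and $u_s=P_su$.

\begin{LEM}\label{L.id}
For $s\geq1$ and $g\in\cB$,
\begin{align}
|\av{(J_s-h_s^{n+1})\,g}|&\ll\av{Q_s}\|g\|_\infty+s^{1/4}\|\nabla g\|_\infty,\label{3.J}\\
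|\av{h_s^n\,\{g,u_s\}}|&\ll\av{Q_s|\nabla g|}+s^{1/4}\|Zg\|_\infty.\label{3.flux}
\end{align}
\end{LEM}

\begin{proof}
We drop the index $s$, and compare $\sigma$ with $\tau=h\theta$ by the usual Chern-Simons
transgression. Define the closed forms
\[
S_k=\sum_{i=0}^k(\dd\sigma)^i\wedge(\dd\tau)^{k-i},
\qquad\text{so that}\qquad(\dd\sigma)^n-(\dd\tau)^n=\dd\eta\wedge S_{n-1}.
\]
Call a form horizontal if it involves only the $\dd x_i$. We have
$\dd\sigma(V,V')=-2\omega(VU,V'U)$ for vector fields $V,V'$, and
$\dd\tau=h\,\dd\theta+\dd h\wedge\theta$. By Lemma \ref{L.point}, therefore,
\begin{equation}\label{3.S}
S_k=S_k'+\theta\wedge S_k'',\qquad|S_k'|\ll1,\qquad|S_k''|\ll|ZU|+|Z\eta|,
\end{equation}
with $S_k'$ and $S_k''$ horizontal. We identify a form $f\,\theta\wedge(\dd\theta)^n$ of top degree with the
function $f$. By \eqref{2.mean}, the differential of a $2n$-form with coefficients in $\cB$ has mean zero.

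The relation
\[
\dd(\tau\wedge\eta\wedge S_{n-1})=\dd\tau\wedge\eta\wedge S_{n-1}-\tau\wedge\dd\eta\wedge S_{n-1}
\]
gives
\[
\sigma\wedge(\dd\sigma)^n=\tau\wedge(\dd\tau)^n+\eta\wedge S_n-\dd(\tau\wedge\eta\wedge S_{n-1}).
\]
The first term on the right is $h^{n+1}$. The second is $O(Q)$, since a horizontal form of degree
$2n+1$ vanishes. Multiply by $g$ and take means. The third term then contributes
$\av{\dd g\wedge\tau\wedge\eta\wedge S_{n-1}}$. As $\tau$ contains the factor $\theta$, this is
$O(\|\nabla g\|_\infty\|\eta\|_\infty)$, and \eqref{3.J} follows.

Next, $\dd u\wedge(\dd\sigma)^n=0$, because it is the pullback by $U$ of a form of degree $2n+1$ on
$\R^{2n}$. It follows that
\[
\Theta=\dd u\wedge\tau\wedge(\dd\tau)^{n-1}+\dd u\wedge\eta\wedge S_{n-1}
\]
is closed, and hence $\av{\dd g\wedge\Theta}=0$. Now
\[
\dd g\wedge\dd u\wedge\tau\wedge(\dd\tau)^{n-1}
=h^n\,\dd g\wedge\dd u\wedge\theta\wedge(\dd\theta)^{n-1}
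\]
is a nonzero constant multiple of $h^n\{g,u\}$. In $\dd g\wedge\dd u\wedge\eta\wedge S_{n-1}$ the factor
$\theta$ must come from $\dd g$, from $\dd u$, or from $S_{n-1}$. By \eqref{3.S}, the first case gives
$O(|Zg||\eta|)$ and the other two give $O(Q|\nabla g|)$. This proves \eqref{3.flux}.
\end{proof}

We shall compare \eqref{3.flux} with the identity
\begin{equation}\label{3.parts}
\av{\{g,u_s\}}=-2n\av{g\,Zu_s}\qquad(g\in\cB),
\end{equation}
which follows from \eqref{2.mean} and $[X_i,X_{n+i}]=2Z$.

So far we have used only that $\Phi$ is a quasi-isometry. Its bijectivity ties $J_s$ to the densities of
the two nets, which we describe as follows.

\begin{DEF}[Uniform density]\label{D.dens}
A net $Y'$ has \emph{uniform density} $\nu>0$ if there is a non-increasing function
$t_{Y'}\colon(0,1)\to[2,\infty)$ such that
\[
\Big|\sum_{y\in Y'}\zeta(y)-\nu\int_G\zeta\Big|\leq\delta\,t^{2n+2}
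\]
whenever $t\geq t_{Y'}(\delta)$ and $\zeta$ is a smooth function, supported in a ball of radius $t$,
with $|\zeta|+t|\nabla\zeta|\leq1$.
\end{DEF}

\begin{DEF}[Layered net]\label{D.layer}
Let $\varrho$ be a bounded Borel function of period $1$, and let $\xi\in\R^{2n}\setminus\{0\}$.
A net $Y$ has \emph{profile $\varrho(\xi\cdot x)$ with accuracy $(t_0,\delta)$} if
\[
\limsup_{r\to\infty}\ \sup_{B}\frac1{|B|}\Big|\sum_{y\in Y\cap B}g(y)-\int_B\varrho(\xi\cdot x)\,g\Big|
\leq t_0\|\nabla g\|_\infty+\delta
\]
for all $g\in\cB$ with $|g|\leq1$, where $B$ runs over the balls of radius $r$.
\end{DEF}

\begin{LEM}\label{L.count}
Suppose that $Y'$ has uniform density $\nu$, and that $Y$ has profile $\varrho(\xi\cdot x)$ with accuracy
$(t_0,\delta)$, where $t_0\geq t_{Y'}(\delta)$. Put $\kappa=\nu^{-1}\deg F$. Then, for $s\geq t_0^4$ and
$g\in\cB$ with $|g|\leq1$,
\[
|\av{(J_s-\kappa\varrho(\xi\cdot x))\,g}|\ll s^{1/4}\|\nabla g\|_\infty+\delta.
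\]
\end{LEM}

\begin{proof}
Let $t=s^{1/4}$. Dilating a $\Gamma$-periodic smooth partition of unity, we obtain a partition of unity
$\{\zeta_i\}$ with $|\nabla\zeta_i|\ll1/t$, supported in balls of radius $t$ whose centers are $\gg t$ apart.
By \eqref{2.QI} and Lemma \ref{L.point}, both $\zeta_i\circ F_s$ and $\zeta_i\circ\Phi$ are supported in a ball
$B(y_i,O(t))$, and these balls have bounded overlap. The degree formula and Definition \ref{D.dens} give
\[
\int_G(\zeta_i\circ F_s)\,J_s=\deg F\int_G\zeta_i=\kappa\sum_{y\in Y}\zeta_i(\Phi(y))+O(\delta t^{2n+2}).
\]
Multiply by $g(y_i)$. Since $|J_s|\ll1$ and $B(y_i,O(t))$ contains $O(t^{2n+2})$ points of $Y$,
\[
\int_G(\zeta_i\circ F_s)\,J_s\,g-\kappa\sum_{y\in Y}\zeta_i(\Phi(y))\,g(y)
\ll(t\|\nabla g\|_\infty+\delta)\,t^{2n+2}.
\]
Sum over the $O(|B_j|t^{-2n-2})$ indices $i$ with $y_i\in B_j$. Up to boundary terms of size $o(|B_j|)$, the
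left side becomes $\int_{B_j}J_sg-\kappa\sum_{y\in Y\cap B_j}g(y)$. The lemma now follows from Definition
\ref{D.layer}.
\end{proof}

\section{Vertical energy}

Put $e(s)=\|ZU_s\|_2$. By \eqref{2.P} this function is non-increasing, and
$\|Z^2U_s\|_2\ll s^{-1/2}e(s/2)$ for $s\geq2$. For $1\leq a\leq a'\leq\infty$ define the \emph{vertical energy}
\[
W(a,a')=\int_a^{a'}\big(s^{-1/2}e(s)^2+\|Zh_s\|_2^2\big)\,\dd s.
\]
It controls the source term in the first equation of \eqref{2.evol}, since for $a\geq2$
\begin{equation}\label{4.source}
\int_a^{a'}\av{|ZU_s||Z^2U_s|}\,\dd s\ll\int_{a/2}^{a'}s^{-1/2}e(s)^2\,\dd s.
\end{equation}

\begin{LEM}\label{L.err}
Let $2\leq a\leq s/4$. Then
\begin{align}
\av{Q_s}&\ll W(a,s)+(a/s)^{1/2},\label{4.Q}\\
\|h_s^{n+1}-P_{s-a}(h_a^{n+1})\|_1&\ll W(a/2,s).\label{4.h}
\end{align}
\end{LEM}

\begin{proof}
By \eqref{2.evol} we have
\[
\eta_s(X_i)=P_{s-a}(\eta_a(X_i))+2\int_a^sP_{s-r}\,\omega(ZU_r,ZX_iU_r)\,\dd r,
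\]
and $\|\omega(ZU_r,ZX_iU_r)\|_2\ll r^{-1/2}e(r)$ by Lemma \ref{L.point}. Hence
\[
\|\eta_s\|_2\ll M:=a^{1/4}+\int_a^sr^{-1/2}e(r)\,\dd r.
\]
Now apply $Z$ to the same formula, use \eqref{2.P}, and split the integral at $s/2$. This gives
\[
\|Z\eta_s\|_2\ll s^{-1/2}a^{1/4}+\int_a^s(s-r)^{-1/2}r^{-1/2}e(r)\,\dd r\ll s^{-1/2}M+e(s/2).
\]
The range $s/4\leq r\leq s/2$ in the definition of $M$ shows that $e(s)\leq e(s/2)\ll s^{-1/2}M$.
Therefore $\av{Q_s}\ll s^{-1/2}M^2$. By the Cauchy-Schwarz inequality,
$M^2\ll a^{1/2}+s^{1/2}W(a,s)$, which proves \eqref{4.Q}.

From \eqref{2.evol} and $|h_s|\ll1$ we also get
\[
|(\partial_s-Z^2)h_s^{n+1}|\ll|ZU_s||Z^2U_s|+|Zh_s|^2.
\]
Duhamel's formula and \eqref{4.source} then give \eqref{4.h}.
\end{proof}

To bound the energy itself, we test against a truncated Hilbert transform of $u$ in the variable $z$.
We need the following form of the theorems of M.~Riesz and Stechkin: if $m$ is a function of
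bounded variation on $\R$ that vanishes at infinity, then the Fourier multiplier $m$ has norm
$O(\ell\operatorname{Var}m)$ on $L^\ell(\R)$ for $2\leq\ell<\infty$, with an absolute constant.

\begin{LEM}\label{L.test}
Let $1\leq s\leq a<a'<\infty$, and put $g=\int_a^{a'}r^{-1/2}Zu_r\,\dd r$. Then $g\in\cB$,
\[
\|Zg\|_\infty\ll a^{-1/4},\qquad\|\nabla g\|_\ell\ll\ell\quad(2\leq\ell<\infty),
\]
and
\[
|\av{\{g,u_s\}}|\geq2n\int_a^{a'}r^{-1/2}\|Zu_r\|_2^2\,\dd r.
\]
\end{LEM}

\begin{proof}
The first bound follows from $|Z^2u_r|\ll r^{-3/4}$. Next, $X_ig=T(X_iu)$, where
$T=\int_a^{a'}r^{-1/2}ZP_r\,\dd r$ is the convolution in $z$ with a Schwartz function. The multiplier of $T$ is
\[
m(k)=\sqrt{-1}\,\sgn(k)\int_{ak^2}^{a'k^2}v^{-1/2}e^{-v}\,\dd v,
\]
whose variation is at most $4\sqrt\pi$. We pass from $\R$ to the mean $\av{\cdot}$ by Calder\'on's
transference argument \cite{Cal68}. Choose $N$ such that the kernel of $T$ has $L^1$-norm at most $1$ outside
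$[-N,N]$. Let $f$ be a function on $\R$ with $|f|\leq1$. Splitting $f$ into its parts inside and outside
$[-N,2N]$, we find
\[
\Big(\frac1N\int_0^N|Tf|^\ell\Big)^{1/\ell}\ll\ell.
\]
Apply this to $X_iu$ on every vertical segment of length $N$. Since the mean is unchanged by averaging
over vertical translations, we obtain $\|X_ig\|_\ell\ll\ell$.

Finally, for $r\geq s$ we have $\av{Zu_r\,Zu_s}=\|Zu_{(r+s)/2}\|_2^2\geq\|Zu_r\|_2^2$ by \eqref{2.P}.
The last assertion therefore follows from \eqref{3.parts}.
\end{proof}

\begin{LEM}\label{L.fin}
For $s\geq2$ and any constant $\lambda_0=O(1)$,
\begin{equation}\label{4.tail}
W(s,\infty)\ll\|h_s-\lambda_0\|_1+\int_{s/2}^\infty r^{-1/2}e(r)^2\,\dd r.
\end{equation}
Moreover $W(2,\infty)\ll1$.
\end{LEM}

\begin{proof}
By \eqref{2.evol} and \eqref{2.mean},
\[
\frac12\frac{\dd}{\dd r}\|h_r-\lambda_0\|_2^2=-\|Zh_r\|_2^2+O\big(\av{|ZU_r||Z^2U_r|}\big).
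\]
Integrating over $r\geq s$, and using \eqref{4.source} and $|h_s-\lambda_0|\ll1$, we get \eqref{4.tail}.
Now take $s=a=1$ and $\ell=2$ in Lemma \ref{L.test}. Since $|\av{\{g,u_1\}}|\ll\|\nabla g\|_2\ll1$ for
every $a'$, we have $\int_1^\infty r^{-1/2}e(r)^2\,\dd r\ll1$. This and \eqref{4.tail} give the second
assertion.
\end{proof}

\section{Layered nets}

We can now bound the thickness of the layers in terms of their contrast. For a function $\varrho$ of period
$1$, write
\[
\bar\varrho=\int_0^1\varrho,\qquad\dev(\varrho)=\int_0^1|\varrho-\bar\varrho|.
\]

\begin{PROP}\label{P.main}
Let $n$ be even and $K\geq1$. Let $Y$ and $Y'$ be equivalent nets in $G$, where $Y'$ has uniform density.
Then there are $c,C>0$ with the following property. Let $\varrho\colon\R\to[K^{-1},K]$ have period $1$ and
variation at most $K$ over a period. Suppose that $Y$ has profile $\varrho(\xi\cdot x)$ with accuracy
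$(t_0,\delta)$, where
\[
0<\delta\leq c\dev(\varrho),\qquad t_0\geq t_{Y'}(\delta).
\]
Then
\[
\log\frac1{t_0|\xi|}\leq C\log^3\frac1\delta.
\]
\end{PROP}

In this section we assume the hypotheses of the proposition, with $c$ so small that $\delta\leq e^{-2}$.
A further condition on $c$ appears in Lemma \ref{L.cost}. Implied constants may depend on $K$, but not on
$c,\varrho,\xi,t_0$ or $\delta$. Call $s$ \emph{admissible} if
\begin{equation}\label{5.adm}
\delta^{10}s\geq t_0^4,\qquad s^{1/4}|\xi|\leq\delta,
\end{equation}
and for such $s$ put $W_s=W(\delta^{10}s,s)$.

As $n+1$ is odd, we can define a real periodic function $\lambda$ and a real constant $\lambda_0$ by
\[
\lambda^{n+1}=\kappa\varrho,\qquad\lambda_0^{n+1}=\kappa\bar\varrho,
\]
with $\kappa$ as in Lemma \ref{L.count}. Both have absolute value $\asymp1$. Inside a mean or a seminorm,
periodic functions such as $\varrho$ and $\lambda$ are evaluated at $\xi\cdot x$. Again because $n+1$ is odd,
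the polynomial $(h^{n+1}-\lambda^{n+1})/(h-\lambda)$ has no real zero $h$, and
\begin{equation}\label{5.root}
|h-\lambda|\ll|h^{n+1}-\lambda^{n+1}|\qquad(h\in\R).
\end{equation}

\begin{LEM}\label{L.close}
If $s$ is admissible, then $\|h_s-\lambda\|_1+\av{Q_s}\ll W_s+\delta$.
\end{LEM}

\begin{proof}
Let $a=\delta^8s$. By \eqref{4.Q}, applied on $[\delta^2s,s]$ and on $[\delta^2a,a]$, we have
\[
\av{Q_s}+\av{Q_a}\ll W_s+\delta.
\]
Let $g\in\cB$ with $|g|\leq1$. Then $P_{s-a}g$ has the same properties, and its gradient is bounded by
$\|\nabla g\|_\infty$. Also $P_{s-a}$ fixes $\varrho(\xi\cdot x)$. Using \eqref{4.h}, and then \eqref{3.J} and
Lemma \ref{L.count} at time $a$, we obtain
\begin{equation}\label{5.weak}
\begin{split}
\av{(h_s^{n+1}-\kappa\varrho)\,g}&=\av{(h_a^{n+1}-\kappa\varrho)\,P_{s-a}g}+O(W_s)\\
&\ll W_s+\delta+\delta^2s^{1/4}\|\nabla g\|_\infty.
\end{split}
\end{equation}

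Let $\tilde\varrho$ be a smooth mollification of $\varrho$ at scale $\delta$. Then
$\int_0^1|\varrho-\tilde\varrho|\ll\delta$ and $|\tilde\varrho'|\ll1/\delta$. Put
\[
f=h_s^{n+1}-\kappa\tilde\varrho(\xi\cdot x),\qquad g=f\,(f^2+\delta^2)^{-1/2}.
\]
By Lemma \ref{L.point} and \eqref{5.adm} we have $|\nabla f|\ll s^{-1/4}$, and hence
$|\nabla g|\ll\delta^{-1}s^{-1/4}$. Since $|f|\leq fg+\delta$, it follows from \eqref{5.weak} that
$\|h_s^{n+1}-\kappa\varrho\|_1\ll W_s+\delta$. It remains to apply \eqref{5.root}.
\end{proof}

The next lemma is the lower bound for the energy.

\begin{LEM}\label{L.cost}
If $c$ is sufficiently small and $s$ is admissible, then
\[
W_s\geq\delta\qquad\text{and}\qquad\|h_s-\lambda_0\|_1+\av{Q_s}\ll W_s.
\]
\end{LEM}

\begin{proof}
Let $\psi$ be a smooth function of period $1$ with $\int_0^1\psi=0$, and let $\chi$ be a primitive of $\psi$.
The function $g=\chi(\xi\cdot x)$ belongs to $\cB$ and does not depend on $z$. Moreover
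\[
\{g,u_s\}=|\xi|\,\psi(\xi\cdot x)\,X_bu_s,\qquad
b=|\xi|^{-1}(-\xi_{n+1},\ldots,-\xi_{2n},\xi_1,\ldots,\xi_n).
\]
By \eqref{2.P} we have $\av{g\,Zu_s}=\av{g\,Zu_r}$ for all $r\geq s$. Letting $r\to\infty$ shows that this
number is zero. Therefore \eqref{3.parts} and \eqref{3.flux} give
\begin{equation}\label{5.two}
\av{\psi\,X_bU_s}=0,\qquad|\av{\psi\,h_s^n\,X_bU_s}|\ll\|\psi\|_\infty\av{Q_s}.
\end{equation}
By mollification and \eqref{2.mean}, both relations remain true for all bounded Borel $\psi$ of period $1$
and integral zero. Lemma \ref{L.balls} gives $\av{X_bU_s}=\av{X_bU}=Ab$. The first relation therefore says that
\[
\av{\varphi\,X_bU_s}=\Big(\int_0^1\varphi\Big)Ab
\]
for every bounded Borel $\varphi$ of period $1$. Take $\varphi=\psi\lambda^n$, and recall that $A$ is invertible and
$|b|=1$. By the second relation in \eqref{5.two} and Lemma \ref{L.close},
\[
\Big|\int_0^1\psi\lambda^n\Big|\ll\|\psi\|_\infty\big(\av{Q_s}+\|h_s-\lambda\|_1\big)
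\ll\|\psi\|_\infty(W_s+\delta).
\]
Choose for $\psi$ the function $\sgn(\lambda^n-\int_0^1\lambda^n)$ minus its integral. Then the left side is
$\dev(\lambda^n)$. Since $\varrho$ is a Lipschitz function of $\lambda^n$, we conclude that
\[
\dev(\varrho)\leq C_1(W_s+\delta)
\]
with $C_1\ll1$. If $c\leq1/(2C_1)$, then $W_s+\delta\geq2\delta$. Hence $W_s\geq\delta$ and
$\|\lambda-\lambda_0\|_1\ll\dev(\varrho)\ll W_s$. The second assertion now follows from Lemma \ref{L.close}.
\end{proof}

In the opposite direction, the energy on all later scales is bounded by the energy on a single range.

\begin{LEM}\label{L.fill}
Let $c$ be as in Lemma \ref{L.cost}, and put $\ell=\log(1/\delta)$. If $s$ is admissible, then
\[
W(\delta^{-4}s,\infty)\ll\ell\,W(\delta^{10}s,\delta^{-4}s).
\]
\end{LEM}

\begin{proof}
Put $R=|h_s-\lambda_0|+Q_s$. Then $R\ll1$, and $\av{R}\ll W_s$ by Lemma \ref{L.cost}. Let $g$ be the function
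of Lemma \ref{L.test}, with $a=\delta^{-4}s$ and any $a'>a$. Then $s^{1/4}\|Zg\|_\infty\ll\delta$. By
\eqref{3.flux} and H\"older's inequality,
\[
|\lambda_0|^n\,|\av{\{g,u_s\}}|\ll\av{R\,|\nabla g|}+\delta
\ll\av{R}^{1-1/\ell}\|\nabla g\|_\ell+\delta\ll\ell\,W_s^{1-1/\ell}+\delta.
\]
The last expression is $\ll\ell W_s$, because $W_s\geq\delta=e^{-\ell}$. Letting $a'\to\infty$ in Lemma
\ref{L.test} and summing over the components $u$, we get
\[
\int_{\delta^{-4}s}^\infty r^{-1/2}e(r)^2\,\dd r\ll\ell\,W_s.
\]
Hence \eqref{4.tail} gives $W(s,\infty)\ll W_s+W(s/2,\delta^{-4}s)+\ell W_s$, which implies the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P.main}]
Keep $\ell=\log(1/\delta)$, and put
\[
s_k=t_0^4\,\delta^{-14k},\qquad E_k=W(s_k,\infty),\qquad
N=\Big\lfloor\frac2{7\ell}\log\frac1{t_0|\xi|}\Big\rfloor.
\]
We must show that $N\ll\ell^2$, and may assume $N\geq1$. For $0\leq k<N$, the number $s=\delta^{-10}s_k$ is
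admissible, and $\delta^{-4}s=s_{k+1}$. Lemmas \ref{L.cost} and \ref{L.fill} therefore give
\[
E_k\geq\delta,\qquad E_{k+1}\leq C_2\,\ell\,(E_k-E_{k+1})\qquad(0\leq k<N),
\]
with $C_2\ll1$. Also $E_0\ll1$ by Lemma \ref{L.fin}. It follows that
\[
e^{-\ell}=\delta\leq E_{N-1}\leq\Big(1-\frac1{C_2\ell+1}\Big)^{N-1}E_0
\ll\exp\Big(-\frac{N-1}{C_2\ell+1}\Big),
\]
and so $N\ll\ell^2$.
\end{proof}

\section{Rational approximations of $\alpha$ and proofs of the theorems}

A good rational approximation of $\alpha$ makes $Y(\alpha,I)$ a layered net. For $q\geq1$ define
\[
\varrho_q(v)=\frac1q\sum_{j=0}^{q-1}\mathbf 1_I\Big(\frac{j+v}q\Big).
\]
This function has period $1$. It equals $(\lfloor q\beta\rfloor+1)/q$ on an arc of length
$\beta_q=q\beta-\lfloor q\beta\rfloor$, and $\lfloor q\beta\rfloor/q$ elsewhere. Hence
\begin{equation}\label{6.dev}
\dev(\varrho_q)=\frac{2\beta_q(1-\beta_q)}q\geq\frac{\|q\beta\|}q.
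\end{equation}

\begin{LEM}\label{L.prof}
Let $m\in\Z^{2n}$ satisfy $\gcd(m_1,\ldots,m_{2n},q)=1$, and put $\xi=q\alpha-m$. Then $Y(\alpha,I)$ has profile
$\varrho_q(\xi\cdot x)$ with accuracy $(C_0q,\,C_0q|\xi|)$, where $C_0$ depends only on $n$.
\end{LEM}

\begin{proof}
Let $f(x)=\mathbf 1_I(\alpha\cdot\lfloor x\rfloor)$, the integer part being taken in each coordinate, and let
$\tilde f(x)$ be the average of $f(x+v)$ over $v\in\{0,\ldots,q-1\}^{2n}$. The boxes $\gamma\Pi_1$ with
$\gamma\in\Gamma$ tile $G$, and $f$ is the indicator of the union of those with $\gamma\in Y(\alpha,I)$.
Let $g\in\cB$ with $|g|\leq1$, and let $B$ be a ball whose radius tends to infinity. We first replace the value
of $g$ at each point of the net by its integral over the corresponding box. We then average over the right
translations by the points $(v,0)$. This gives
\[
\frac1{|B|}\sum_{y\in Y(\alpha,I)\cap B}g(y)=\frac1{|B|}\int_B\tilde f\,g+O(q\|\nabla g\|_\infty)+o(1).
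\]
Now
\[
\alpha\cdot(\lfloor x\rfloor+v)=\frac{m\cdot(\lfloor x\rfloor+v)+\xi\cdot x+O(q|\xi|)}q,
\]
and $m\cdot(\lfloor x\rfloor+v)$ takes each value modulo $q$ equally often. Thus
$\tilde f(x)=\varrho_q(\xi\cdot x)$, unless $\xi\cdot x$ is within $O(q|\xi|)$, modulo $1$, of $q$ times an
endpoint of $I$. The exceptional points fill a proportion $O(q|\xi|)+o(1)$ of $B$.
\end{proof}

\begin{PROP}\label{P.arith}
Let $n$, $\alpha$ and $I$ be as in Theorem \ref{T1}, and suppose that $Y(\alpha,I)$ is equivalent to a net $Y'$
of uniform density. Then there are $c\in(0,1)$ and $C>0$ such that, for all $q$ with $q\beta\notin\Z$,
\[
\log\frac1{\|q\alpha\|}\leq\log t_{Y'}(\delta)+C\log^3\frac1\delta,
\qquad\text{where }\ \delta=\frac{c\|q\beta\|}q.
\]
\end{PROP}

\begin{proof}
Let $c\in(0,1)$ be given by Proposition \ref{P.main} with $K=2/\beta$. Let $m$ be an integer point nearest to
$q\alpha$, and $k=\gcd(m_1,\ldots,m_{2n},q)$. Put $q'=q/k$ and $\xi=q'\alpha-m/k$. Then
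\[
0<|\xi|\leq\|q\alpha\|,\qquad\|q'\beta\|/q'\geq\|q\beta\|/q.
\]
If $q'<2/\beta$, then $|\xi|\geq\|q'\alpha\|\gg1$, since $\alpha\notin\Q^{2n}$. If $C_0q'|\xi|>\delta$, then
$|\xi|\gg\delta/q\geq\delta^2$. In both cases the assertion is trivial.

In the remaining case, $\varrho_{q'}$ takes values in $[\beta/2,1]$ and has variation at most $2$. By
\eqref{6.dev} we have $\delta\leq c\dev(\varrho_{q'})$. By Lemma \ref{L.prof}, we may apply Proposition
\ref{P.main} with $t_0=\max(C_0q,\,t_{Y'}(\delta))$. As $q\leq1/\delta$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
A lattice $Y'$ of $G$ has a bounded fundamental domain. Comparing $\zeta(y)$ with the average of $\zeta$ over
the left translate of this domain by $y$, we see that $Y'$ has uniform density, with
$t_{Y'}(\delta)\ll1/\delta$. Since $q/\|q\beta\|\geq2$, Proposition \ref{P.arith} gives \eqref{1.Main}.
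\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Of any two consecutive integers $q$, at least one satisfies $\|q\beta\|\geq\|\beta\|/2$. Let $\mathcal R$ be the
set of $\alpha\notin\Q^{2n}$ for which there are infinitely many such $q$ with
\[
\|q\alpha\|<e^{-q}/\,t_{Y'}(q^{-2}).
\]
This is a dense $G_\delta$ subset of $\R^{2n}$. Suppose that $\alpha\in\mathcal R$ and that $Y(\alpha,I)$ is
equivalent to $Y'$. For large $q$ as above, the number $\delta$ in Proposition \ref{P.arith} is at least $q^{-2}$.
The proposition then gives $q\ll\log^3q$, which is impossible. This proves the first assertion.

Next we check that every $Y(\alpha',I)$ has uniform density $\beta$. Some coordinate $\alpha'_i$ is irrational.
Hence the averages $N^{-1}\sum_{j<N}\mathbf 1_I(v+j\alpha'_i)$ differ from $\beta$ by at most $\varepsilon_N$,
uniformly in $v$, where $\varepsilon_N\to0$. Let $\zeta$ be as in Definition \ref{D.dens}, with $t\geq N$.
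Averaging over right translations by the first $N$ multiples of the $i$-th basis vector, we find
\[
\sum_{y\in Y(\alpha',I)}\zeta(y)=\beta\int_G\zeta+O\big((\varepsilon_N+N/t)\,t^{2n+2}\big),
\]
as required. Thus each equivalence class corresponds to a meagre set of parameters. The vectors $\alpha$ with
$1,\alpha_1,\ldots,\alpha_{2n}$ linearly independent over $\Q$ form a residual set, and by Baire's theorem
they meet uncountably many classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The number $\alpha_1$ is irrational, since its ternary expansion is not eventually periodic. Put
$q_k=3^{m_k}$. As $m_{k+1}=m_k^4$, we have
\[
\|q_k\beta\|=1/2,\qquad\log(1/\|q_k\alpha\|)\asymp m_k^4\asymp\log^4q_k.
\]
Hence \eqref{1.Main} fails for every $C$, and $Y=Y(\alpha,I)$ is not rectifiable.

The sum $\sum_{i\leq k}3^{-m_i}$ is a reduced fraction with denominator $q_k$, and is within $q_k^{-2}$ of
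$\alpha_1$. So among any $q_k$ consecutive integers $x_1$ there are $q_k/2+O(1)$ with $\alpha_1x_1\in I\bmod1$.
The set $\Gamma\cap\gamma\Pi_N$ has exactly $N^2$ points over each point of an integer cube of side $N$ in
$\Z^{2n}$. Therefore
\[
\Delta_Y(N)\ll\frac1{q_k}+\frac{q_k}N\ll\frac1{q_k}\qquad(q_k^2\leq N<q_{k+1}^2).
\]
This range contains $O(m_k^4)$ powers of $2$. Since $\sum_km_k^4\,3^{-m_k}$ converges, \eqref{1.BK} holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adi16} F. Adiceam, \emph{Open problems and conjectures related to the theory of mathematical
quasicrystals}, Arnold Math. J. \textbf{2} (2016), 579--592.

\bibitem{ACG13} J. Aliste-Prieto, D. Coronel and J.-M. Gambaudo, \emph{Linearly repetitive Delone sets are
rectifiable}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{30} (2013), 275--290.

\bibitem{ANT13} T. Austin, A. Naor and R. Tessera, \emph{Sharp quantitative nonembeddability of the
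Heisenberg group into superreflexive Banach spaces}, Groups Geom. Dyn. \textbf{7} (2013), 497--522.

\bibitem{BH18} M. Bj\"orklund and T. Hartnick, \emph{Approximate lattices}, Duke Math. J. \textbf{167}
(2018), 2903--2964.

\bibitem{BK98} D. Burago and B. Kleiner, \emph{Separated nets in Euclidean space and Jacobians of
biLipschitz maps}, Geom. Funct. Anal. \textbf{8} (1998), 273--282.

\bibitem{BK02} D. Burago and B. Kleiner, \emph{Rectifying separated nets}, Geom. Funct. Anal. \textbf{12}
(2002), 80--92.

\bibitem{Cal68} A. P. Calder\'on, \emph{Ergodic theory and translation-invariant operators}, Proc. Nat.
Acad. Sci. U.S.A. \textbf{59} (1968), 349--353.

\bibitem{DKLL18} T. Dymarz, M. Kelly, S. Li and A. Lukyanenko, \emph{Separated nets in nilpotent groups},
Indiana Univ. Math. J. \textbf{67} (2018), 1143--1183.

\bibitem{HKW14} A. Haynes, M. Kelly and B. Weiss, \emph{Equivalence relations on separated nets arising
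from linear toral flows}, Proc. Lond. Math. Soc. \textbf{109} (2014), 1203--1228.

\bibitem{KMX20} B. Kleiner, S. M\"uller and X. Xie, \emph{Pansu pullback and rigidity of mappings between
Carnot groups}, arXiv:2004.09271.

\bibitem{KR95} A. Kor\'anyi and H. M. Reimann, \emph{Foundations for the theory of quasiconformal mappings
on the Heisenberg group}, Adv. Math. \textbf{111} (1995), 1--87.

\bibitem{LN14} V. Lafforgue and A. Naor, \emph{Vertical versus horizontal Poincar\'e inequalities on the
Heisenberg group}, Israel J. Math. \textbf{203} (2014), 309--339.

\bibitem{McM98} C. T. McMullen, \emph{Lipschitz maps and nets in Euclidean space}, Geom. Funct. Anal.
\textbf{8} (1998), 304--314.

\bibitem{Pan89} P. Pansu, \emph{M\'etriques de Carnot-Carath\'eodory et quasiisom\'etries des espaces
sym\'etriques de rang un}, Ann. of Math. \textbf{129} (1989), 1--60.

\bibitem{Wid71} K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta
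Math. \textbf{5} (1971), 299--308.

\end{thebibliography}

\end{document}
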